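\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\MSG}{\mathrm{MSG}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\W}{\mathcal{W}}

\title{Testing noisy polynomials for sparsity:\\ arbitrary distributions and optimal sample complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many noisy random examples are needed to decide whether a multilinear degree-$d$ polynomial over $\R^n$ is $s$-sparse or $\eps$-far from $T$-sparse. The coordinates of each example are drawn independently from a distribution $X$. For finitely supported $X$, Bao, De, Nadimpalli, Servedio and White showed that a number of examples independent of $n$ suffices for every $\eps$ exactly when $T$ reaches a threshold $\MSG_{X,d}(s)$. They gave no explicit bound on that number. We remove the assumption of finite support and make their theorem quantitative.
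\begin{itemize}
\item For every mean-zero variance-one $X$ and every noise with a density of bounded variation, we characterize when a constant number of examples suffices. If $X$ has a moment of order above two, the sample complexity is always either $O(1)$ or $\Theta(\log n)$. The threshold $\MSG_{X,d}(s)$ remains correct for all discrete $X$, but it is wrong for some bounded $X$.
\item For finitely supported $X$ and $T\ge\MSG_{X,d}(s)$ we give a tester that uses $\mathrm{poly}(1/\eps)$ examples under any known noise. On the hypercube it uses $O(\eps^{-2^{s+1}})$ examples. For Gaussian noise this is optimal when $d\ge s$, and the exponent is optimal up to a factor of four whenever $d\ge3$.
\item On the hypercube, $\MSG_{X,d}(s)=2^{\Theta_d(s)}$ for every $d\geq2$. The previous bounds were linear and doubly exponential in $s$.
\end{itemize}
\end{abstract}

\section{Introduction}

Property testing asks how much of an unknown function one must see in order to tell whether it has a given structure or is far from having it. Most of the theory, beginning with \cite{BLR}, lets the tester choose its queries. In statistical problems one is instead handed random points with noisy real labels. Random samples are a much weaker form of access \cite{GR}, and it is seldom possible to test with a number of them that does not grow with the dimension. Sparsity is one of the exceptions.

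\paragraph{Background: Testing sparsity from samples.}
Chen, De and Servedio \cite{CDS} showed that the sparsity of a noisy linear function can be tested with a dimension-free number of examples, provided the coordinates are i.i.d.\ from a non-Gaussian distribution with finite moments. Bao, De, Nadimpalli, Servedio and White \cite{BDNSW} took up multilinear polynomials of degree $d$. Here a gap is unavoidable, since polynomials of different sparsities can have the same output distribution.

For finitely supported $X$ they defined the \emph{maximum sparsity gap} $\MSG_{X,d}(s)$ and proved the following. If $T\ge\MSG_{X,d}(s)$ and all moments of the noise are finite, then $O(1)$ examples distinguish $s$-sparse from $\eps$-far from $T$-sparse. If $T<\MSG_{X,d}(s)$, then for some $\eps>0$ one needs $\Omega(\log n)$ examples, even without noise.

\paragraph{This work: Beyond finite support, with optimal bounds.}
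That theorem leaves three questions. What happens when $X$ is not finitely supported? How many examples are needed above the threshold? How large is the threshold? Two examples indicate the answers.

\medskip\noindent{\bf Example \#1:} Let $X$ be the product of two independent standard Gaussians. The quadratic $\frac1k(x_1+\dots+x_k)(x_{k+1}+\dots+x_{2k})$ has $k^2$ equal coefficients, and as $k\to\infty$ its distribution tends to that of the $1$-sparse polynomial $x_1$. A general characterization must therefore take limits of polynomials into account.

\medskip\noindent{\bf Example \#2:} Choose $j$ uniformly from $\{0,\dots,R\}$, toss $j$ fair coins, and toss one more coin that is counted $R-j$ times. The total number of heads is exactly uniform on $\{0,\dots,R\}$. For $R=2^s-1$, the total is a quadratic polynomial in exponentially many bits. Yet it has the distribution of a linear form in $s$ bits.

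\paragraph{Other related work.}
Sparse real polynomials have been tested with queries \cite{ABJS} and learned from random examples \cite{APVZ}; the number of examples used for learning grows with $n$. Herry, Malicet and Poly \cite{HMP} described the limits in distribution of bounded-degree polynomials in i.i.d.\ variables, and we rely on their theorem. Our bounds in terms of $\eps$ are related to the method of moments for mixtures, as developed by Wu and Yang \cite{WY}.

\subsection{Our results and techniques}

Throughout, $X$ is a real distribution with mean zero and variance one. A \emph{polynomial} is a multilinear polynomial $p=\sum_S\widehat p(S)x_S$ of degree at most $d$ in finitely many variables, where $x_S=\prod_{i\in S}x_i$. We identify it with the random variable obtained by drawing its variables i.i.d.\ from $X$, and we write $\equiv$ for equality in distribution.

Let $\|p\|^2=\sum_S\widehat p(S)^2=\E[p^2]$. Let $\head_T(p)$ be the Euclidean norm of the $T$ largest coefficients in absolute value, and put $\tail_T(p)^2=\|p\|^2-\head_T(p)^2$. We say that $p$ is \emph{$s$-sparse} if it has at most $s$ nonzero coefficients, and \emph{$\eps$-far from $T$-sparse} if $\tail_T(p)\ge\eps\|p\|$.

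\begin{definition}[The testing problem of \cite{BDNSW}]
Fix $X$, a noise distribution $\eta$, integers $d\ge1$ and $T\ge s\ge1$, and reals $0<\eps<1$ and $K\ge1$. All of these are known to the tester. It receives independent examples $(x,p(x)+\eta)$, where $x\sim X^{\otimes n}$, the noise is independent of $x$, and $1/K\le\|p\|\le K$. With probability at least $9/10$ it must accept if $p$ is $s$-sparse (a YES instance), and reject if $p$ is $\eps$-far from $T$-sparse (a NO instance).
\end{definition}

We count examples only, not running time. Let $\MSG_{X,d}(s)$ be the supremum of the sparsities of all polynomials $q$ such that $q\equiv p$ for some $s$-sparse $p$. The definition in \cite{BDNSW} asks for exactly $s$ terms in $p$. This gives the same value, because one can add the same fresh variables to $p$ and to $q$.

\subsubsection{First result: The threshold is exponential}

For finitely supported $X$, let $L$ be the largest number of values taken by an $s$-sparse polynomial. Then $L\le\ell^{ds}$ if $X$ has $\ell$ atoms. On the \emph{hypercube}, meaning that $X$ is uniform on $\bits$, we have $L=2^s$.

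\begin{theorem}[Size of the threshold]\label{thm:size}
If $X$ is finitely supported, then $\MSG_{X,d}(s)\le(4eL)^d$. On the hypercube, for all $d\ge2$ and $s\geq1$,
\[2^{s+2d-3}\le\MSG_{X,d}(s)\le2^{d(s+4)}.\]
\end{theorem}

The bounds in \cite{BDNSW} are $2^{2d^2(\ell^{ds}+3)}$ from above and, on the hypercube, $4^{d-1}s$ from below. Our lower bound comes from Example \#2.

\subsubsection{Main result: A characterization for every distribution}

Let $g=(g_1,g_2,\dots)$ be independent standard Gaussians, independent of $x_1,x_2,\ldots\sim X$. Let $H_\alpha$ be the orthonormal Hermite polynomials.

\begin{definition}
A \emph{generalized polynomial} is a sum $Q=\sum_{|S|+|\alpha|\le d}c_{S,\alpha}\,x_SH_\alpha(g)$, possibly infinite, with $\|Q\|^2=\sum c_{S,\alpha}^2<\infty$. We let $\head_T(Q)$ be the norm of the $T$ largest of the coefficients $c_{S,0}$, and define $\tail_T(Q)$ from it as before. The sparsity of $Q$ is its number of nonzero coefficients if it does not involve $g$, and is infinite otherwise.

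A \emph{witness} is a YES instance $p$ together with a generalized polynomial $Q$ such that
\[1/K\le\|Q\|\le K,\qquad\tail_T(Q)\ge\eps\|Q\|,\qquad p+\eta\equiv Q+\eta.\]
\end{definition}

We call $\eta$ \emph{smooth} if it has a density of bounded variation. Gaussian, Laplace, uniform and Cauchy noise are all smooth.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $X$ be arbitrary and let $\eta$ be smooth. If a witness exists, then the number of examples needed tends to infinity with $n$. If in addition $\E|X|^{2+\gamma}<\infty$ for some $\gamma>0$, then $\Omega(\log n)$ examples are needed.
\end{theorem}

\begin{theorem}[Upper bound]\label{thm:upper}
Let $X$ and $\eta$ be arbitrary. If no witness exists, then a number of examples independent of $n$ suffices. Whether or not a witness exists, $O(\eps^{-4}\log(n/\eps))$ examples suffice.
\end{theorem}

These theorems cover every individual $\eps$, not only sufficiently small $\eps$. Some condition on the noise is necessary in Theorem~\ref{thm:lower}. If $X$ has no atoms and there is no noise, then $s+1$ examples always suffice: a polynomial that is not $s$-sparse is linearly independent of any $s$ monomials, so the $(s+1)\times(s+1)$ determinant of their values is almost surely nonzero.

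To state the result as a threshold in $T$, define $\MSG^*_{X,d}(s)$ in the same way as $\MSG_{X,d}(s)$, but let $q$ range over generalized polynomials. Write $\phi_\eta$ for the characteristic function of $\eta$.

\begin{corollary}\label{cor:threshold}
Suppose that $X$ is bounded, or that $\phi_\eta$ vanishes on no interval. If $T\ge\MSG^*_{X,d}(s)$, then $O(1)$ examples suffice for every $\eps$. If $T<\MSG^*_{X,d}(s)$, then Theorem~\ref{thm:lower} applies to every smooth $\eta$ and every sufficiently small $\eps$.
\end{corollary}

The next theorem shows how far the threshold of \cite{BDNSW} remains valid.

\begin{theorem}[Particular distributions]\label{thm:particular}
\leavevmode
\begin{enumerate}
\item[(a)] If $X$ is discrete (purely atomic), then $\MSG^*_{X,d}(s)=\MSG_{X,d}(s)<\infty$.
\item[(b)] If $X$ is bounded and $T\ge C_{X,d}\,(s/\eps^2)^d$, then no witness exists.
\item[(c)] There is a bounded symmetric $X$ with $\MSG_{X,2}(1)=1$ and $\MSG^*_{X,2}(1)=\infty$.
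\end{enumerate}
\end{theorem}

Part (a) covers, for instance, standardized Poisson and geometric inputs. Part (b) extends the gap achieved by the coarse tester of \cite{BDNSW} to all bounded inputs. Part (c) shows that their characterization becomes false if ``finitely supported'' is replaced by ``bounded.''

\paragraph{Proof overview of Theorems~\ref{thm:lower} and~\ref{thm:upper}.}
If the labels of NO instances can approach the labels of YES instances in distribution, we extract a witness using \cite{HMP}. Otherwise the labels alone decide the problem. For the lower bound we hide the target in a random block of variables, as in \cite{BDNSW}. The difficulty is that a witness may have infinitely many variables, and no rate of convergence is given for it. We compress it into $k$ variables with error $k^{-\Omega(1)}$ by adapting the random projection of Ghazi, Kamath and Raghavendra \cite{GKR}.

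\subsubsection{The optimal dependence on $\eps$}

For finitely supported $X$, let $\Lambda\le L$ be the least integer such that, for some $r>0$, no $s$-sparse polynomial of norm one takes more than $\Lambda$ values in any interval of length $r$.

\begin{theorem}[A polynomial upper bound]\label{thm:eps-upper}
Let $X$ be finitely supported, let $\eta$ be arbitrary, and let $T\ge\MSG_{X,d}(s)$. Then $O(\eps^{-4\Lambda})$ examples suffice, with a constant depending only on $X,d,s,\eta,K$. On the hypercube, $O(\eps^{-2^{s+1}})$ examples suffice.
\end{theorem}

\begin{theorem}[A matching lower bound]\label{thm:eps-lower}
On the hypercube, fix Gaussian noise of positive variance, $K>1$, and any $T\ge s$. As $\eps\to0$, a tester whose sample size does not depend on $n$ needs $\Omega(\eps^{-2^{s+1}})$ examples if $d\ge s$, and $\Omega(\eps^{-2^{s-1}})$ examples if $d\ge3$.
\end{theorem}

By comparison, the only explicit bound in \cite{BDNSW} is exponential in $1/\eps$, and it requires $T$ of order $(s/\eps^2)^d$.

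\paragraph{Proof overview of Theorems~\ref{thm:eps-upper} and~\ref{thm:eps-lower}.}
We prove that $\tail_T(q)$ is at most a constant times the Wasserstein distance from $q$ to any $s$-sparse polynomial. We then bound this distance by weighted moments, which can be estimated under any noise. For the lower bound we construct dense polynomials that share exponentially many moments with a sparse one.

\paragraph{What is not settled.}
We do not know the exact power of $1/\eps$ when $2\le d<s$, and for $d=2$ we do not know its order of growth in $s$. We also leave open whether the moment condition in Theorem~\ref{thm:lower} is needed for the rate $\log n$, and whether $\MSG^*$ is finite when $X$ is uniform on an interval.

\section{Preliminaries}

The letters $C$ and $c$ denote positive constants that may change from line to line. They never depend on $n$ or on the polynomial under consideration. The Wasserstein distance $W_1(Y,Z)$ is the minimum of $\E|Y-Z|$ over all couplings. It equals the supremum of $\E\psi(Y)-\E\psi(Z)$ over $1$-Lipschitz $\psi$, and it also equals the $L^1$ distance between the distribution functions.

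The influence of $x_i$ on $Q$ is $\Inf_i(Q)=\sum_{S\ni i,\alpha}c_{S,\alpha}^2$, so $\sum_i\Inf_i(Q)\le d\|Q\|^2$. Let $\W_k$ be the closed span of the $H_\alpha(g)$ with $|\alpha|\le k$. A generalized polynomial can then be written as $\sum_Sx_SF_S(g)$ with $F_S\in\W_{d-|S|}$ and $c_{S,0}=\E F_S$. We use the following known results.

\begin{fact}[Hypercontractivity; {\cite[Chapters 5 and 6]{Jan}, \cite[Section 3]{MOO}}]\label{fact:hyper}
If $F\in\W_k$ and $r\ge2$, then $\|F\|_r\le(r-1)^{k/2}\|F\|_2$. If moreover $k\geq1$ and $F\notin\W_{k-1}$, then $\|F\|_r\ge c_Fr^{k/2}$. If the $x_i$ are independent with mean zero, variance one and $\|x_i\|_4\le M$, then every generalized polynomial satisfies $\|Q\|_4\le(CM)^d\|Q\|$.
\end{fact}

\begin{fact}[{\cite[Theorem 4.1]{HMP}}, for Gaussian inputs]\label{fact:hmp}
Let $F_{n,i}\in\W_d$, and suppose that the sequence $(F_{n,i})_{i\ge1}$ converges in distribution as $n\to\infty$. Then the limit is the distribution of a sequence $(F_i)_{i\ge1}$ of elements of $\W_d$.
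\end{fact}

\begin{fact}[\cite{DRST,HKM}]\label{fact:ptf}
If $f:\bits^N\to\R$ has degree at most $d$, then the indicator of $f\ge0$ has average sensitivity $O(N^{1-2^{-d}})$.
\end{fact}

\begin{fact}[Bohnenblust--Hille inequality; \cite{DMP}]\label{fact:bh}
If $f:\bits^N\to[-1,1]$ has degree at most $d$, then $\sum_S|\widehat f(S)|^{2d/(d+1)}\le C_d$.
\end{fact}

\section{Structural results for arbitrary product distributions}

\subsection{Truncation and invariance}

For large $M$, let $X_M$ be $X\one_{|X|\le M}$, shifted and scaled to have mean zero and variance one. Put $\theta(M)=\E[X^2\one_{|X|>M}]$. Then $|X_M|=O(M)$ and $\|X-X_M\|_2\le2\sqrt{\theta(M)}$, so $\E[XX_M]\ge1-2\theta(M)$. Let $Q_M$ be obtained from $Q$ by truncating in this way every variable with law $X$. By orthogonality,
\begin{equation}\label{eq:trunc}
\E(Q-Q_M)^2\le4d\,\theta(M)\|Q\|^2.
\end{equation}

\begin{lemma}\label{lem:anti}
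There is $A=A(X,d)$ such that every generalized polynomial of norm one satisfies $\E[Q^2\one_{|Q|\le A}]\ge1/2$. Consequently $\Pr[|Q|\ge1/2]\ge c_0:=1/(4A^2)$.
\end{lemma}
\begin{proof}
By H\"older's and Chebyshev's inequalities, $\|Q\one_{|Q|>A}\|_2\le\|Q-Q_M\|_2+\|Q_M\|_4A^{-1/2}$. By \eqref{eq:trunc} and Fact~\ref{fact:hyper}, this is at most $1/2$ if we take first $M$ and then $A$ large. The second claim follows from $1/2\le1/4+A^2\Pr[|Q|\ge1/2]$.
\end{proof}

The next lemma is the invariance principle of \cite{MOO}, combined with truncation as in \cite{CSZ}.

\begin{lemma}\label{lem:inv}
Let $\|Q\|\le2$, and let each $x_i$ have one of three laws: $X$, a uniform sign, or a standard Gaussian. Change the laws of any set of variables $x_i$ of influence at most $\tau$, staying among these three. Then the distribution of $Q$ moves by at most $\omega(\tau)$ in $W_1$, where $\omega$ depends only on $X$ and $d$, and $\omega(\tau)\to0$ as $\tau\to0$. If $\E|X|^{2+\gamma}<\infty$, then $\omega(\tau)=O(\tau^c)$.
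\end{lemma}
\begin{proof}
By approximation in $L^2$ we may assume that $Q$ has finitely many terms. Truncate both before and after the change, at a cost of $O(\sqrt{\theta(M)})$. Now change the variables one at a time. Write the current polynomial as $U+x_iV$, where $U$ and $V$ do not involve $x_i$. By Taylor's theorem and Fact~\ref{fact:hyper}, changing $x_i$ alters the expectation of a smooth function $\psi$ by at most $M^{O(d)}\|\psi'''\|_\infty\Inf_i(Q)^{3/2}$. These errors sum to at most $M^{O(d)}\|\psi'''\|_\infty\sqrt\tau$.

Mollifying a $1$-Lipschitz function at scale $1/M$ changes it by $O(1/M)$ and makes its third derivative $O(M^2)$. The total error is therefore $O(\sqrt{\theta(M)}+1/M+M^{O(d)}\sqrt\tau)$. Take $M=\tau^{-c}$ with $c$ small. Under the moment condition, $\theta(M)=O(M^{-\gamma})$.
\end{proof}

\subsection{Limits of polynomials}

We need a version of the theorem of \cite{HMP} that keeps track of coefficients and assumes only a finite variance.

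\begin{lemma}\label{lem:compact}
Let $q_n$ be polynomials with $\|q_n\|\le K$. Along a subsequence, $q_n$ converges in distribution to a generalized polynomial $Q$ with $\|Q\|=\lim\|q_n\|$ and $\head_T(Q)\le\liminf\head_T(q_n)$.
\end{lemma}
\begin{proof}
Order the variables so that the influences decrease. Then $\Inf_i(q_n)\le dK^2/i$. Pass to a subsequence along which $\Inf_i(q_n)\to I_i$ for every $i$; note that $\sum_iI_i\le dK^2$. Let $k_n\to\infty$ so slowly that $\sum_{i\le k_n}|\Inf_i(q_n)-I_i|\to0$.

Replace all variables beyond the first $k_n$ by Gaussians. By Lemma~\ref{lem:inv} this moves the distribution by $o(1)$. The result has the form $\sum_Sx_SF_{n,S}(g)$ with $F_{n,S}\in\W_{d-|S|}$. Here $\E F_{n,S}=\widehat{q_n}(S)$ for $S\subseteq[k_n]$, and $F_{n,S}=0$ for all other $S$.

By tightness and Fact~\ref{fact:hmp}, along a further subsequence $(F_{n,S})_S$ converges in distribution to a family $(F_S)_S$ in $\W_d$. By Fact~\ref{fact:hyper} all moments converge, and $\|F_S\|_r\le K(r-1)^{(d-|S|)/2}$. The lower bound in the same fact then forces $F_S\in\W_{d-|S|}$. Put $Q=\sum_Sx_SF_S$. We have
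\[\limsup_n\sum_{S\not\subseteq[k]}\|F_{n,S}\|_2^2\le\sum_{i>k}I_i,\]
and the right side tends to $0$ as $k\to\infty$. So the convergence of the finite sums over $S\subseteq[k]$ gives $q_n\to Q$ in distribution and $\|q_n\|\to\|Q\|$. Finally, $\E F_S=\lim\widehat{q_n}(S)$ for each $S$, which gives the bound on $\head_T(Q)$.
\end{proof}

\subsection{Approximation with few variables}

\begin{lemma}\label{lem:approx}
There are numbers $\beta_k\to0$, depending only on $X,d,T$, with the following property. For every generalized polynomial $Q$ of norm one and all large $k$, there is a polynomial $q$ of norm one in at most $k$ variables with
\[W_1(q,Q)\le\beta_k\qquad\text{and}\qquad\head_T(q)\le\head_T(Q)+\beta_k.\]
If $\E|X|^{2+\gamma}<\infty$, then $\beta_k=O(k^{-c})$.
\end{lemma}
\begin{proof}
Let $D=\lfloor k/2\rfloor$. Keep the $D$ most influential variables $x_i$, and replace the others by new Gaussians. This gives $Q'=\sum_{S\subseteq[D]}x_SF_S(g)$ of norm one, with $W_1(Q,Q')\le\omega(d/D)$ and $\head_T(Q')\le\head_T(Q)$.

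Let $G=(G^{(1)},\dots,G^{(D)})$ consist of independent copies of the sequence $g$. For $y\in\bits^D$ put
\[g^y=D^{-1/2}\sum_{j=1}^Dy_jG^{(j)},\qquad f(x,y)=\sum_Sx_SF_S(g^y).\]
For almost every $G$, reducing by $y_j^2=1$ makes $f$ a multilinear polynomial of degree at most $d$ in $(x,y)$. This is clear when the $F_S$ are finite sums, and it passes to $L^2$ limits.

Each $g^y$ is a standard Gaussian sequence, and $g^y$ and $g^{y'}$ have correlation $\rho=\langle y,y'\rangle/D$. Let $\Psi$ be square integrable, with Hermite components $\Psi^{=l}$. For independent uniform $y$ and $y'$,
\begin{equation}\label{eq:var}
\E_G\big(\E_y\Psi(g^y)-\E\Psi\big)^2=\E_{y,y'}\sum_{l\ge1}\rho^l\|\Psi^{=l}\|_2^2\le D^{-1/2}\|\Psi\|_2^2.
\end{equation}
We bound four errors in expectation over $G$.
\begin{enumerate}
\item Apply \eqref{eq:var} to each $F_S$. The sum $\sum_S(\widehat f(S)-\E F_S)^2$, taken over monomials in $x$ alone, has expectation at most $D^{-1/2}$.
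\item Apply \eqref{eq:var} to $\sum_SF_S^2$, whose $L^2$ norm is at most $3^d$. This gives $\E_G|\,\|f\|^2-1|\le3^dD^{-1/4}$.
\item Apply \eqref{eq:var} to $\Psi(g)=\Pr_x[Q'(x,g)\le t]$. The distribution functions of $f$ and $Q'$ at $t$ differ by at most $D^{-1/4}$ in expectation. By Chebyshev's inequality they also differ by at most $2/t^2$ in expectation. Integrating over $t$ gives $\E_GW_1(f,Q')=O(D^{-1/8})$.
\item The influence of $y_j$ on $f$ is $\frac14\E_y\sum_S(F_S(g^y)-F_S(g^{y\oplus j}))^2$, where $y\oplus j$ is $y$ with coordinate $j$ flipped. The two arguments have correlation $1-2/D$, so each difference has second moment at most $(4d/D)\|F_S\|_2^2$. By Fact~\ref{fact:hyper} and Minkowski's inequality, the influence has $L^2(G)$ norm at most $3^dd/D$. Hence the largest influence of any $y_j$ has expectation $O(D^{-1/2})$.
\end{enumerate}
By Markov's inequality, we can fix $G$ so that each of the four errors is at most five times its bound. Items 1 and 4 give $\head_T(f)\le\head_T(Q)+O(D^{-1/4})$. By item 4 and Lemma~\ref{lem:inv}, we may give the $y_j$ the law $X$ at a cost of $\omega(O(D^{-1/2}))$ in $W_1$. Items 2 and 3 now show that $q=f/\|f\|$ has the required properties.
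\end{proof}

\section{Proof of Theorem~\ref{thm:size}: The size of the threshold}

\subsection{Polynomials with few values}

As in \cite{BDNSW}, we combine Lagrange interpolation with the idea of Nisan and Szegedy \cite{NS}. The gain comes from using total influence and its higher-order versions, which grow polynomially with the degree.

\begin{lemma}\label{lem:few}
Let $f:\bits^n\to\R$ have degree at most $d$ and take at most $L$ values. For $k\le d$, at most $2^{d+k}\binom{dL}{k}$ sets of size $k$ are contained in a monomial of $f$. In particular, $f$ depends on at most $N_1:=2^{d+1}dL$ variables.
\end{lemma}
\begin{proof}
Let $F(z)$ be the unit vector $(\one_{f(z)=v})_v$. Each coordinate of $F$ is a polynomial of degree less than $L$ in $f$, so $F$ has degree at most $dL$.

Suppose that $S$ has size $k$ and lies in a monomial of $f$. The derivative $\partial_Sf$ is a nonzero polynomial of degree at most $d-k$, so it is nonzero with probability at least $2^{k-d}$. Wherever it is nonzero, $2^k\partial_SF$ is a nonzero integer vector. Hence $\E|\partial_SF|^2\ge2^{-d-k}$. On the other hand,
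\[\sum_{|S|=k}\E|\partial_SF|^2=\sum_U\binom{|U|}{k}|\widehat F(U)|^2\le\binom{dL}{k}.\qedhere\]
\end{proof}

Now let $X$ be finitely supported and let $q\equiv p$ with $p$ being $s$-sparse. Restrict every variable of $q$ to two fixed atoms of $X$, and map these atoms affinely to $\pm1$. The resulting $f$ takes at most $L$ values, and $\partial_Sf\ne0$ for every monomial $x_S$ of $q$. So $q$ has at most $4^d\sum_{k\le d}\binom{dL}{k}\le(4eL)^d$ terms. For $L=2^s$ this is at most $2^{d(s+4)}$.

\subsection{An exponential gap}

\begin{lemma}\label{lem:identity}
For independent uniform signs $x_i$, $y_{ij}$ and $b$,
\begin{equation}\label{eq:identity}
\sum_{i=0}^{s-1}2^ix_i\ \equiv\ \sum_{i=0}^{s-1}\Big(\frac{1+x_i}{2}\sum_{j=1}^{2^i}y_{ij}+\frac{1-x_i}{2}\,2^ib\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $R=2^s-1$, and apply $t\mapsto(t+R)/2$ to both sides. The left side becomes uniform on $\{0,\dots,R\}$. The right side becomes the total in Example \#2, with $j=\sum_i2^i(1+x_i)/2$. Put $w=(1+z)/2$, so that $1-w=w-z=(1-z)/2$. The generating function of that total is
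\[\frac1{2(R+1)}\sum_{j=0}^Rw^j(1+z^{R-j})=\frac{(1-w^{R+1})+(w^{R+1}-z^{R+1})}{(R+1)(1-z)}=\frac1{R+1}\sum_{j=0}^Rz^j.\qedhere\]
\end{proof}

The right side of \eqref{eq:identity} is a quadratic with $2^{s+1}+s-1$ terms. For larger $d$ we use the decision trees of \cite{BDNSW}. Let $D_1$ be a variable, and let $D_{k+1}=\frac{1+x}2D_k+\frac{1-x}2D_k'$, where $x$ is new and $D_k'$ is a copy of $D_k$ on new variables. Then $D_k$ is a uniform sign, has degree $k$, and has $4^{k-1}$ terms. Substitute disjoint copies of $D_{d-1}$ for $b$ and for the $y_{ij}$. This gives degree $d$ and at least $4^{d-2}2^{s+1}=2^{s+2d-3}$ terms, which proves Theorem~\ref{thm:size}.\qed

\section{Proof of Theorem~\ref{thm:lower}: The lower bound}

\subsection{Hiding the relevant variables}

The next lemma says that $o(\log n)$ examples reveal little beyond their labels. The construction is from \cite{BDNSW}. We analyze it by the soft-covering argument of information theory \cite{HV}, which gives a bound that does not depend on the polynomials.

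\begin{lemma}\label{lem:hide}
Let $\eta$ be smooth. Let $p$ be a YES instance and $q$ a NO instance, each in at most $k$ variables, and let $B=\lfloor n/k\rfloor\ge2$. If $m$ examples suffice in dimension $n$, then
\[\frac45\le\dtv\big((p+\eta)^{\otimes m},(q+\eta)^{\otimes m}\big)+\frac{Cm}{\log B}+2B^{-1/4},\]
where $C$ depends only on $\eta$ and $K$.
\end{lemma}
\begin{proof}
Fix $B$ disjoint blocks of $k$ coordinates. For $f\in\{p,q\}$, let $\mathcal D_f$ be the law of $m$ examples whose target is $f$ applied to one uniformly random block. Let $\mathcal N_f$ be the law obtained by making the labels independent of the points. The tester shows that $\dtv(\mathcal D_p,\mathcal D_q)\ge4/5$, while $\dtv(\mathcal N_p,\mathcal N_q)$ is the first term on the right. It remains to bound $\dtv(\mathcal D_f,\mathcal N_f)$.

Let $\nu$ be the density of $\eta$, and let $\nu_f$ be the density of $f+\eta$. The density of $\mathcal D_f$ with respect to $\mathcal N_f$ is $\frac1B\sum_bR_b$, where
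\[R_b=\prod_{t=1}^m\frac{\nu(y_t-f(x_t^{(b)}))}{\nu_f(y_t)}\]
and $x_t^{(b)}$ is block $b$ of point $t$. Under $\mathcal N_f$, given the labels, the $R_b$ are i.i.d.\ with mean one.

Split each $R_b$ according to whether $R_b\le\sqrt B$. The lower parts have conditional variance at most $\sqrt B$, so their average is within $B^{-1/4}$ of its conditional mean in $L^1$. The upper parts contribute at most $2\E[R_1\one_{R_1>\sqrt B}]$ to the $L^1$ distance. This expectation is the probability that $R_1>\sqrt B$ when the target uses the first block. Markov's inequality gives
\[\dtv(\mathcal D_f,\mathcal N_f)\le B^{-1/4}+\frac{2mI}{\log B},\qquad I=\E\log_+\frac{\nu(y-f(x))}{\nu_f(y)},\quad y=f(x)+\eta.\]
To bound $I$, let $\mu(y)=\sum_{j\in\mathbb Z}(1+j^2)^{-1}\sup_{|a-j|\le1/2}\nu(y-a)$. Each supremum has integral at most $1+V$, where $V$ is the total variation of $\nu$. Hence $\int\mu<\infty$. Also $\nu(y-a)\le2(1+a^2)\mu(y)$ for all $a$. By Jensen's inequality,
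\[I\le\E\log(2+2f^2)+\E\log\Big(1+\frac{\mu(y)}{\nu_f(y)}\Big)\le\log(2+2K^2)+\log\Big(1+\int\mu\Big).\qedhere\]
\end{proof}

\subsection{Completing the proof}

Let $(p,Q)$ be a witness and let $k=\lfloor\sqrt n\rfloor$. We first make room for the error in Lemma~\ref{lem:approx}. Let $g_0$ be a new Gaussian and put
\[Q_\delta=\sqrt{1-\delta^2}\,Q+\delta\|Q\|g_0,\qquad\delta^2=2\beta_k/\sqrt{1-\eps^2}.\]
Then $\|Q_\delta\|=\|Q\|$ and $W_1(Q_\delta,Q)\le2\delta K$. Moreover $\head_T(Q_\delta)\le(\sqrt{1-\eps^2}-\beta_k)\|Q\|$.

Apply Lemma~\ref{lem:approx} to $Q_\delta/\|Q\|$ and scale back. We obtain a NO instance $q$ in at most $k$ variables with $W_1(q,Q)=O(\sqrt{\beta_k})$. Since $\int|\nu(y-a)-\nu(y-a')|\,dy\le V|a-a'|$, we have
\[\dtv(p+\eta,q+\eta)=\dtv(Q+\eta,q+\eta)=O(\sqrt{\beta_k}).\]
Lemma~\ref{lem:hide} now gives $4/5\le Cm(\sqrt{\beta_k}+1/\log n)+o(1)$. Hence $m\to\infty$. Under the moment condition $\beta_k=O(n^{-c})$, and so $m=\Omega(\log n)$.\qed

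\section{Proof of Theorem~\ref{thm:upper}: The upper bound}

\paragraph{Constantly many examples.}
Let $\Delta$ be the infimum of the Kolmogorov distance between $p+\eta$ and $q+\eta$, over YES instances $p$ and NO instances $q$ in any number of variables. Suppose that $\Delta=0$, and take a minimizing sequence $(p_n,q_n)$. After renaming, each $p_n$ uses only $x_1,\dots,x_{ds}$, so a subsequence converges to a YES instance $p$. By Lemma~\ref{lem:compact}, along a further subsequence $q_n$ converges in distribution to some $Q$ with $1/K\le\|Q\|\le K$ and $\tail_T(Q)\ge\eps\|Q\|$. Then $p+\eta\equiv Q+\eta$, so $(p,Q)$ is a witness.

Thus $\Delta>0$ if there is no witness. The tester accepts if the empirical distribution of the labels is within Kolmogorov distance $\Delta/3$ of $p+\eta$ for some YES instance $p$. By the Dvoretzky--Kiefer--Wolfowitz inequality, $O(\Delta^{-2})$ examples suffice.

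\paragraph{Logarithmically many examples.}
Fix $t>0$ with $|\phi_\eta(t)|\ge1/2$ and $2KAt\le1$, where $A$ is from Lemma~\ref{lem:anti}. We have $1-\cos u\ge u^2/4$ for $|u|\le1$. So every polynomial with $\|f\|\le2K$ satisfies
\[t^2\|f\|^2/8\le1-\E\cos(tf)\le t^2\|f\|^2/2.\]
Take an $\eps/(4K)$-net of the $s$-sparse polynomials of norm at most $K$ in $n$ variables. It has $O(n/\eps)^{O(ds)}$ elements. For $r$ in the net and target $p$, the statistic $\mathrm{Re}(e^{it(y-r(x))}/\phi_\eta(t))$ is bounded by $2$ and has mean $\E\cos(t(p-r))$.

For a YES instance, some $r$ gives a mean of at least $1-t^2\eps^2/(32K^2)$. For a NO instance, every $r$ has $\|p-r\|\ge\eps/K$, and so gives a mean of at most $1-t^2\eps^2/(8K^2)$. By Hoeffding's inequality and a union bound, $O(\eps^{-4}\log(n/\eps))$ examples separate the two cases.\qed

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Under either hypothesis, $p+\eta\equiv Q+\eta$ implies $p\equiv Q$. If $\phi_\eta$ vanishes on no interval, the characteristic functions of $p$ and $Q$ agree on a dense set. If $X$ is bounded, they agree near zero, so $Q$ has the moments of the bounded variable $p$, and these determine its law. It remains to note that $\tail_T(Q)>0$ exactly when $Q$ has sparsity greater than $T$, and that an identity $p\equiv Q$ can be rescaled to have norm one.
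\end{proof}

\section{Proof of Theorem~\ref{thm:particular}: Particular distributions}

Let $Q\equiv p$ with $p$ being $s$-sparse. Suppose that $Q$ involves $g_i$. Conditioned on all other variables, $Q$ is then with positive probability a nonconstant polynomial in $g_i$. So $Q$ is neither discrete nor bounded. In parts (a) and (b) we may therefore assume that $Q$ does not involve $g$.

\subsection{Discrete distributions}

Choose a finite set $F$ of atoms with $\Pr[X\notin F]\le c_0/(2ds)$, where $c_0$ is from Lemma~\ref{lem:anti}. Let $V$ be the set of values of $p$ on $F^{ds}$. Then $|V|\le|F|^{ds}$ and $\Pr[Q\notin V]\le c_0/2$.

Suppose that $x_1,\dots,x_N$ all occur in $Q$. Let $x'$ be an independent copy of $x$. For $z\in\bits^N$, let $f(z)$ be the value of $Q$ after replacing $x_j$ by $x_j'$ whenever $z_j=-1$. For fixed $x$ and $x'$, the function $f$ has degree at most $d$. For fixed $z$ and $j$, the difference $f(z)-f(z\oplus j)$ is a nonzero generalized polynomial in $(x,x')$. By Lemma~\ref{lem:anti},
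\[c_0\le\Pr[f(z)\ne f(z\oplus j)]\le c_0/2+\sum_{v\in V}\Pr[f(z)=v\ne f(z\oplus j)].\]
In the last event, one of the indicators of $f\ge v$ and $f\le v$ changes. Average over $z$, sum over $j$, and apply Fact~\ref{fact:ptf}. This gives $c_0N/2\le|F|^{ds}\cdot O(N^{1-2^{-d}})$. So $N$ is bounded in terms of $X,d,s$, and $Q$ is an ordinary polynomial of bounded sparsity. This proves (a).

\subsection{Bounded distributions}

Normalize so that $\|Q\|=\|p\|=1$. By Cauchy--Schwarz, $|p|\le C\sqrt s$, and so $|Q|\le C\sqrt s$. The part of $Q$ that involves only $x_1,\dots,x_k$ is a conditional expectation of $Q$, so it obeys the same bound on the support of $X^{\otimes k}$. By multilinearity it obeys the bound on the convex hull of that support. The hull contains $\{-a,a\}^k$ for some $a=a(X)>0$.

Apply Fact~\ref{fact:bh} and let $k\to\infty$. The $j$-th largest coefficient of $Q$ is then at most $C\sqrt s\,j^{-(d+1)/(2d)}$. Hence $\tail_T(Q)^2\le CsT^{-1/d}$, which is less than $\eps^2$ once $T\ge C_{X,d}(s/\eps^2)^d$. As in the proof of Corollary~\ref{cor:threshold}, every witness has $p\equiv Q$. This proves (b).

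\subsection{A bounded distribution with an infinite threshold}

Choose $a_j$ independently and uniformly from $(0,2^{-j-1})$ for $j\geq1$, and let $P_k=\sum_ja_j^{2k}$. Given $a_{k+1},a_{k+2},\dots$, the vector $(P_1,\dots,P_k)$ has a density, because its Jacobian in $a_1,\dots,a_k$ is almost everywhere nonzero. So we can fix the $a_j$ in such a way that $P_1,P_2,\dots$ are algebraically independent over $\mathbb Q$.

Let $\sigma$ be a uniform sign. Consider the map that sends the law of $Y$ to the law of $\sigma(1+\sum_ja_jY_j)$, where the $Y_j$ are independent copies of $Y$. It is a $W_1$-contraction on the laws supported in $[-2,2]$. Its fixed point $Y$ is symmetric, and $v:=\|Y\|_2\ge1$. Let $X=Y/v$. By the fixed-point equation and symmetry,
\[x_1x_2\equiv x_0\Big(\frac1v+\sum_{j\ge1}a_jx_j\Big).\]
Hence $\MSG^*_{X,2}(1)=\infty$.

Next we show that the moments $m_k=\E X^k$ generate a field of infinite transcendence degree. Put $U=\sum_ja_jY_j$, which is symmetric. The equations $\E Y^{2k}=\E(1+U)^{2k}$ are triangular, so the moments of $U$ lie in the field generated by $v$ and the $m_k$. The cumulants satisfy $\kappa_{2k}(U)=P_k\,\kappa_{2k}(Y)$. Infinitely many $\kappa_{2k}(Y)$ are nonzero, since the log-moment-generating function of a bounded nonconstant variable is not a polynomial. So that field contains infinitely many of the $P_k$, as required.

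Now let $q$ be an ordinary quadratic with $q\equiv p$, where $p$ is $1$-sparse and $\|p\|=1$. If $p$ is constant then so is $q$. Otherwise, pick an even $k\ge4$ such that $m_k$ is transcendental over the field generated by the coefficients of $q$ and $m_1,\dots,m_{k-1}$. The equation $\E q^k=\E p^k$ must then hold identically in $m_k$. The coefficient of $m_k^2$ in $\E q^k$ is $\sum_{|S|=2}\widehat q(S)^k$.

If $p=\pm x_1x_2$, this sum equals $1$. If $p=\pm x_1$, it equals $0$; then $q$ is affine, and the coefficient of $m_k$ gives $\sum_i\widehat q(\{i\})^k=1$. In both cases $\|q\|=1$ and $k\geq4$ force $q$ to have a single term. So $\MSG_{X,2}(1)=1$, which proves (c).\qed

\section{Proof of Theorem~\ref{thm:eps-upper}: A tester with polynomially many examples}

In this section $X$ is finitely supported, $T\ge\MSG_{X,d}(s)$, and constants do not depend on $\eps$.

\subsection{Wasserstein distance controls distance to sparsity}

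We begin with a junta theorem of the kind proved by Kindler and Safra \cite{KS}, and for finite ranges by Dinur, Filmus and Harsha \cite{DFH}. We need constants that depend on the size of the range but not on its elements, which may be arbitrarily close together.

\begin{lemma}\label{lem:junta}
There are $N$ and $C$, depending only on $X,d,L$, with the following property. For every polynomial $q$ and every nonempty $V\subset\R$ with $|V|\le L$, some polynomial $r$ in at most $N$ variables satisfies $\|q-r\|\le C\,\E\,\dist(q,V)$.
\end{lemma}
\begin{proof}
Let $N=\lceil4N_1/c_0\rceil$, with $N_1$ from Lemma~\ref{lem:few} and $c_0$ from Lemma~\ref{lem:anti}.

\emph{Step 1: The cube of dimension $N$.} Let $f:\bits^N\to\R$ have degree at most $d$, and put $\beta=\max_z\dist(f(z),V)$. Partition the cube according to the point of $V$ nearest to $f(z)$. Consider two seminorms on functions of degree at most $d$. The first is the largest oscillation on a part. The second is the uniform distance to the subspace of such functions that are constant on each part.

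These seminorms have the same kernel, so they are equivalent, and there are only finitely many partitions. The first is at most $2\beta$ at $f$. Hence $\|f-f'\|_\infty\le C_1\beta$ for some $f'$ of degree at most $d$ with at most $L$ values, where $C_1=C_1(N,d,L)$. By Lemma~\ref{lem:few}, $f'$ depends on at most $N_1$ variables. So at most $N_1$ coordinates $j$ satisfy $|f(\one)-f(\one\oplus j)|>2C_1\beta$, where $\one$ is the all-ones point.

\emph{Step 2: Influential blocks.} Let $r$ consist of the terms of $q$ that use only its $N$ most influential variables. Put $\tau=\|q-r\|$ and $\theta=\tau^2/(2N)$, and assume $\tau>0$. There are $N$ disjoint blocks of variables, each of total influence at least $\theta$. Indeed, if the $N$-th largest influence is at least $\theta$, take singletons. Otherwise the remaining influences are each below $\theta$ and sum to at least $2N\theta$, so we can greedily form $N$ blocks with totals in $[\theta,2\theta)$.

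\emph{Step 3: Reduction to the cube.} Draw $x$ and $x'$ independently. Let $f(z)$ be the value of $q$ at the point that agrees with $x'$ on the blocks $j$ with $z_j=-1$, and with $x$ elsewhere. Then $f$ has degree at most $d$, and $\E\beta\le2^N\E\,\dist(q,V)$.

The difference $f(\one)-f(\one\oplus j)$ is a polynomial in $(x,x')$. Its squared norm is twice the sum of $\widehat q(S)^2$ over the sets $S$ that meet block $j$, which is at least $2\theta/d=\tau^2/(dN)$. By Lemma~\ref{lem:anti}, its absolute value is at least $\tau/(2\sqrt{dN})$ with probability at least $c_0$. So with probability at least $c_0/2$, this happens for at least $c_0N/2>N_1$ blocks. On that event Step 1 gives $2C_1\beta\ge\tau/(2\sqrt{dN})$. Therefore $\tau\le C\,\E\beta$.
\end{proof}

\begin{lemma}[Linear stability]\label{lem:stable}
Every $s$-sparse $p$ and every polynomial $q$ satisfy $\tail_T(q)\le C\,W_1(p,q)$, where $C$ depends only on $X,d,s$.
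\end{lemma}
\begin{proof}
Let $V$ be the range of $p$. Then $\E\,\dist(q,V)\le W_1(p,q)$. Lemma~\ref{lem:junta} gives $r$ in at most $N$ variables with $\|q-r\|\le CW_1(p,q)$, and hence $W_1(p,r)\le CW_1(p,q)$. Rename the variables so that $p$ uses the first $ds$ and $r$ uses the first $N$.

The couplings of $X^{\otimes ds}$ and $X^{\otimes N}$ form a polytope. Every coupling of $p$ and $r$ lifts to one of them. So $W_1(p,r)=\E_\pi|p(x)-r(x')|$ for some vertex $\pi$ of the polytope. Fix $\pi$, and fix a set of at most $s$ monomials that contains those of $p$. There are finitely many such choices.

For each choice, $\E_\pi|p(x)-r(x')|$ is a seminorm on a finite-dimensional space of pairs $(p,r)$. It is therefore equivalent to the distance from its kernel. So there is a pair $(p',r')$ in the kernel with $\|r-r'\|\le CW_1(p,r)$. Now $p'$ is $s$-sparse and $r'\equiv p'$, so $r'$ is $T$-sparse. Hence $\tail_T(q)\le\|q-r'\|\le CW_1(p,q)$.
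\end{proof}

\subsection{Weighted moments}

Fix $t_0>0$ such that $|\phi_\eta|\ge1/2$ on $[-t_0,t_0]$. Fix a strictly positive Schwartz function $w$ whose Fourier transform is supported in this interval. For example, take a nonzero smooth function supported in $[-t_0/2,t_0/2]$, and convolve the squared modulus of its Fourier transform with a Gaussian. Define the \emph{weighted moments} $\mu_j(Y)=\E[Y^jw(Y)]$.

We can write $t^jw(t)=\int a_j(\xi)e^{i\xi t}\,d\xi$, with $a_j$ smooth and supported in $[-t_0,t_0]$. The function
\[k_j(y)=\mathrm{Re}\int a_j(\xi)e^{i\xi y}\phi_\eta(\xi)^{-1}\,d\xi\]
is bounded, and $\E k_j(Y+\eta)=\mu_j(Y)$. So $O(\delta^{-2})$ labels estimate $\mu_0,\dots,\mu_{2L}$ to within $\delta/2$ with probability $9/10$, whatever the noise.

The next lemma adapts the moment comparison of \cite{WY} to these weights. See \cite{Bui} for a similar interpolation argument.

\begin{lemma}\label{lem:moments}
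Let $Y$ take values in a set $V\subset[-R,R]$ of at most $L$ points, with at most $\Lambda$ of them in any interval of length $r$. Let $\E Z^2\le K^2$. If $|\mu_j(Y)-\mu_j(Z)|\le\delta\le1$ for $0\le j\le2L$, then $W_1(Y,Z)\le C\delta^{1/(2\Lambda)}$, where $C$ depends only on $R,L,r,K,w$.
\end{lemma}
\begin{proof}
Let $\Pi(t)=\prod_{v\in V}(t-v)^2$. Since $\Pi(Y)=0$, we have $\E[(w\Pi)(Z)]\le C\delta$.

Let $f$ be smooth and supported in $[-R-1,R+1]$, and put $u=f/w$. Consider a divided difference of $u$ whose nodes are taken from two copies of $V$ and one further point $t$. If the nodes lie in an interval of length $r$, its order is at most $2\Lambda$, so it is at most $C\|f\|_{C^{2\Lambda}}$. Otherwise, the usual recurrence writes it as the difference of two divided differences of lower order, divided by a number that is at least $r$. By induction, all these divided differences are at most $C\|f\|_{C^{2\Lambda}}$.

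Let $P$ be the polynomial of degree less than $2|V|$ that agrees with $u$ to first order on $V$. By Newton's interpolation formula, the coefficients of $P$ are at most $C\|f\|_{C^{2\Lambda}}$, and $|u-P|\le C\|f\|_{C^{2\Lambda}}\Pi$ everywhere. Multiplying by $w$ and taking expectations gives
\begin{equation}\label{eq:smooth}
|\E f(Y)-\E f(Z)|\le C\delta\|f\|_{C^{2\Lambda}}.
\end{equation}

Fix a smooth cutoff $0\le\chi\le1$ that equals $1$ on $[-R,R]$ and is supported in $[-R-1,R+1]$. By \eqref{eq:smooth}, $\E[1-\chi(Z)]\le C\delta$. Let $\psi$ be $1$-Lipschitz with $\psi(0)=0$, and let $\psi_h$ be its mollification at scale $h=\delta^{1/(2\Lambda)}$. Then $\|\chi\psi_h\|_{C^{2\Lambda}}\le Ch^{1-2\Lambda}$. By \eqref{eq:smooth} and Cauchy--Schwarz,
\[|\E\psi(Y)-\E\psi(Z)|\le Ch+C\delta h^{1-2\Lambda}+\E\big[|Z|(1-\chi(Z))\big]\le Ch+C\sqrt\delta\le Ch.\qedhere\]
\end{proof}

\subsection{The algorithm}

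Let $\delta=c\,\eps^{2\Lambda}$ for a small constant $c$. The tester estimates $\mu_0,\dots,\mu_{2L}$ to within $\delta/2$, using $O(\eps^{-4\Lambda})$ examples. It accepts if the weighted moments of some YES instance are all within $\delta/2$ of the estimates.

Suppose that the estimates are accurate. If the target is a YES instance, it is accepted. Conversely, suppose that a target $q$ is accepted because of the YES instance $p$. Since $1/K\le\|p\|\le K$, the range of $p$ satisfies the hypotheses of Lemma~\ref{lem:moments} with constants depending only on $X,d,s,K$. Lemmas~\ref{lem:stable} and~\ref{lem:moments} give $\tail_T(q)\le C\delta^{1/(2\Lambda)}<\eps/K$. So $q$ is not a NO instance.

Finally, on the hypercube an $s$-sparse polynomial of norm one has a coefficient $a$ with $|a|\ge1/\sqrt s$. Its range is covered by $2^{s-1}$ pairs of the form $\{v-a,v+a\}$. An interval of length $1/\sqrt s$ contains at most one point from each pair. So $\Lambda\le2^{s-1}$.\qed

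\section{Proof of Theorem~\ref{thm:eps-lower}: The dependence on $\eps$ is optimal}

\subsection{Reduction to matching moments}

Let $u=\sum_{i=0}^{s-2}2^ix_i$, with $u=0$ if $s=1$. Suppose that $v$ is a polynomial with more than $T$ nonconstant terms and with the same first $k$ moments as $u$. We claim that $\Omega(\eps^{-2k-2})$ examples are needed.

Put $p=1+\lambda u$ and $q=1+\lambda v$, where $\lambda=C\eps$. For a suitable $C$ and all small $\eps$, $p$ is a YES instance and $q$ is a NO instance. We may assume that $\eta=N(0,\sigma^2)$. Let $\nu_p$ and $\nu_q$ be the densities of the labels, and let $\varphi$ be the density of $N(1,\sigma^2)$. We use the standard Hermite expansion, as in \cite{WY}. Since $u$ and $v$ are bounded,
\[\int\frac{(\nu_p-\nu_q)^2}{\varphi}=\sum_{j>k}\frac{(\lambda/\sigma)^{2j}(\E u^j-\E v^j)^2}{j!}=O(\lambda^{2k+2}).\]
Since $\E u=0$, Jensen's inequality gives $\nu_p\ge\varphi/2$ for small $\lambda$. So the $\chi^2$-divergence of $\nu_q$ from $\nu_p$ is $O(\lambda^{2k+2})$. By Pinsker's inequality, the distributions of $m$ labels are within $O(\sqrt m\,\lambda^{k+1})$ in total variation. Letting $n\to\infty$ in Lemma~\ref{lem:hide} proves the claim.

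In both constructions below, $Z=(z_1+\dots+z_{T+1})/\sqrt{T+1}$ for new variables $z_j$.

\subsection{The case $d\ge s$}

The polynomial $u$ takes $J=2^{s-1}$ distinct values $a_1,\dots,a_J$, one at each point of $\bits^{s-1}$. Given $\alpha\in\R^J$ and $b\in[0,\infty)^J$, let $v=\alpha_i+\sqrt{b_i}\,Z$ at the $i$-th point. Then $v$ is a polynomial of degree at most $s$.

Because $Z$ is symmetric, the moments of $v$ are polynomials in $(\alpha,b)$, and so they make sense for all real $b$. For a univariate polynomial $P$, the derivative of $\E P(v)$ at $(\alpha,b)=(a,0)$ in the direction $(\dot\alpha,\dot b)$ is
\begin{equation}\label{eq:jac}
\frac1J\sum_{i=1}^J\Big(\dot\alpha_iP'(a_i)+\tfrac12\dot b_iP''(a_i)\Big).
\end{equation}
By Hermite interpolation, the map from $(\alpha,b)$ to the first $2J$ moments has an invertible derivative at $(a,0)$. So there is a smooth curve from $(a,0)$ along which the first $2J-1$ moments are constant and the moment of order $2J$ increases at unit speed.

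Apply \eqref{eq:jac} with $P'(t)=(t-a_i)\prod_{j\ne i}(t-a_j)^2$. The leading coefficient of $P$ is $1/(2J)$, so we get $\dot b_i=\prod_{j\ne i}(a_i-a_j)^{-2}>0$. Hence all $b_i$ are positive at points of the curve near its start. At such a point, each of $z_1,\dots,z_{T+1}$ has a positive coefficient in $v$. The claim applies with $k=2J-1$, and gives $\Omega(\eps^{-2^{s+1}})$.

\subsection{The case $d\ge3$}

We may assume $s\ge2$, since $s=1$ is covered above. Write $u$ as in Lemma~\ref{lem:identity}, with $s-1$ in place of $s$. The largest inner sum $\sum_jy_{ij}$ has $N=2^{s-2}$ terms, and it is independent of all the other variables. If we replace it by a quadratic in new variables that has the same first $N+1$ moments, we get a cubic $v$ with the same first $N+1$ moments as $u$.

Let $\xi_0,\dots,\xi_N$ be new variables. The products $f_j=\xi_{j-1}\xi_j$ are independent uniform signs, so $U_0=\sum_{j=1}^Nf_j$ has the law of that inner sum. Consider the quadratic
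\[U=U_0+\gamma_0+\sum_{r=1}^N\gamma_r\,\xi_0\xi_r+\kappa Z.\]
Note that $\xi_0\xi_r=f_1\cdots f_r$. At $(\gamma,\kappa)=0$, for $0\le j,r\le N$,
\[\frac{\partial\,\E U^{j+1}}{\partial\gamma_r}=(j+1)\,\E[U_0^j\,f_1\cdots f_r].\]
This is zero for $j<r$, and equals $(r+1)!$ for $j=r$. So the matrix of these derivatives is triangular and invertible. By the implicit function theorem, for every small $\kappa>0$ there is $\gamma$ such that $U$ and $U_0$ have the same first $N+1$ moments.

In the resulting cubic $v$, each of $z_1,\dots,z_{T+1}$ has a nonzero coefficient. The claim applies with $k=N+1$, and gives $\Omega(\eps^{-2^{s-1}-4})$. This proves Theorem~\ref{thm:eps-lower}.\qed

\end{document}
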